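# Quantum Adiabatic Doping at the Speed Limit with Monotone Incommensurate Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiabatic doping converts a low-entropy band insulator into a Fermi sea of prescribed filling. With superposed sinusoidal lattices it slows down at large depth, and the known remedy, atomic interaction, rests on one-dimensional numerics. Here we give protocols that need no interaction and prove their convergence rates. The main one uses an incommensurate potential with a cotangent profile. All orbitals are localized throughout, yet the ramp carries each site to a definite kinetic energy. In the single-band model, in any dimension and at any filling, a ramp of duration $T$ leaves an excitation energy per site of order $T^{-2}$, up to logarithms, in the thermodynamic limit. The exponent is optimal, even if on-site interactions are allowed. In the original continuum model, we prove that one-dimensional doping can be done in a time linear in the system size at every depth. We also show that the two-dimensional sinusoidal protocol for free fermions fails at every depth in large systems.

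*Introduction.—* Fermionic atoms in optical lattices offer a route to the low-temperature physics of the doped Hubbard model [1]. The main obstacle is entropy. Band insulators can be made with very little of it [2], and transforming them slowly into a target state [3] has recently produced very cold Hubbard systems [4].

To reach a generic filling, Lin, Nan, Luo, Yao and Li proposed to interpolate between two incommensurate lattices [5]. They found that the method breaks down in deep lattices and attributed this to localization. They showed numerically that interactions help in one dimension, and they expected the same in two. Later studies treat other fillings [6] and the release of pinned holes in rings and ladders [7]. These are also numerical.

Even for free fermions, the best possible rate is unclear. In a linear ramp, a mode at energy $\epsilon$ from the Fermi level needs a time of order $\epsilon^{-2}$ [8], which leaves an excitation energy of order $1/T$. Nonlinear ramps and moving fronts do better at critical points with isolated gapless momenta [9]. Exact circuits have a depth that grows with the system [10]. Fast sweeps that fill a Fermi sea are known, but they exchange particles with an extensive bath [11].

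In this letter we determine the optimal rate for a closed system, up to logarithms. Our tool is the Maryland potential, whose exact static solution is due to Grempel, Fishman and Prange, Figotin and Pastur, and Simon [12]. The absence of resonances in monotone quasiperiodic potentials is also known [13]. The new step is to control the dynamics while the localization length diverges. To our knowledge, this gives the first closed-system ramp proved to reach a Fermi surface of arbitrary filling with the optimal exponent.

*Quantum adiabatic doping.—* The setting of Ref. [5] is a two-component Fermi gas in $d$ dimensions, with initial and final potentials
$$V_I=V\sum_i\cos(2\pi x_i/\lambda),\qquad V_F=V'\sum_i\cos(2\pi x_i/\lambda'),\tag{1}$$
where $\lambda'=\nu\lambda$ and $\nu<1$. The atoms initially fill the lowest band of $V_I$. The target is the noninteracting ground state $|\Psi_g\rangle$ of $V_F$, at filling $f=\nu^d$ per spin.

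We use two figures of merit: ${\rm Overlap}=|\langle\Psi_g|\Psi_{\rm final}\rangle|$, and the excitation energy per site $\Delta E$. We set $\hbar=1$.

*Free fermions in sinusoidal lattices.—* In one dimension the two lattices never need to be on together. One can remove the first, as in band mapping [14], and then raise the second. Take a ring commensurate with both lattices, with an odd number $L\ge3$ of initial periods. Measure energies in recoil units, and let $V,V'\ge1$.

**Theorem 1.** *Lower the first amplitude as $V(y-1/L)/(1-1/L)$, where $y=[1+(L^{1/3}-1)t/T]^{-3}$ and $0\le t\le T$. Then raise the second amplitude linearly during another time $T$. With an absolute constant $C$,*
$$1-{\rm Overlap}\le C\,\frac{V^4L^2+V'^4(1-\nu)^{-6}L}{T^2}.\tag{2}$$

The proof is in Sec. S-1. The required time is linear in the size and polynomial in the depths.

In two dimensions there is an obstruction unrelated to localization. Under any separable potential $V_1(x,t)+V_2(y,t)$, the occupied space of free fermions remains a product $\mathcal S_1\otimes\mathcal S_2$ of two $L$-dimensional spaces. The target occupies $L^2$ products $\phi_i\otimes\phi_j$ of one-dimensional eigenstates, ordered by energy.

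Unless these index pairs form the $L\times L$ square, the first row or column has more than $L$ entries. In the first case, some combination $\chi$ of $\phi_1,\dots,\phi_{L+1}$ is orthogonal to $\mathcal S_1$. The target orbital $\chi\otimes\phi_1$ is then empty, so **the overlap is exactly zero for every $T$**. The other case is symmetric.

The energy does not converge either. By the variational principle for each factor, it is at least that of the square sea $|k_i|\le\pi\nu$, where $k$ is in units of $1/\lambda'$. This sea has an extensive excess energy at every depth, because its corners lie higher than the midpoints of its edges. For a band with nearest-neighbor tunneling $J$ and $\nu\le1/\sqrt2$, comparison with the diamond of equal area gives an excess per atom of at least
$$4J\left[\frac{\sin^2(\pi\nu/\sqrt2)}{(\pi\nu/\sqrt2)^2}-\frac{\sin\pi\nu}{\pi\nu}\right].\tag{3}$$
At the value $\nu=(\sqrt5-1)/2$ used in Ref. [5], this exceeds $0.119J$.

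*A monotone lattice keeps the levels apart.—* From now on we work in the single-band model of the final lattice, with $J=1$. A band insulator is represented by its atomic limit. This is a Fock state of empty and doubly occupied sites in which every cube of side $\ell$ has $f\ell^d+O(\ell^{d-1})$ occupied sites. Rounding the minima of $V_I$ to the nearest sites of $V_F$ gives such a state.

Assign a phase $X_n\in(0,1)$ to each site, and define the diagonal operators
$$W=-\cot\pi X,\qquad Z=e^{2\pi iX}.$$
They obey $W(Z-1)=-i(Z+1)$. Hence, for a hopping operator $K$ and $v>0$, the vector $\psi=(Z-1)u$ solves $(K+vW)\psi=E\psi$ exactly when [12]
$$Zu=Mu,\qquad M=\frac{K-E+iv}{K-E-iv}.\tag{4}$$

Consider first a torus with pairwise coprime sides $L_i$ and $q=\prod_iL_i$ sites. Choose $p_i$ coprime to $L_i$, and let $X_n$ be the fractional part of $\sum_ip_in_i/L_i+1/(2q)$. These phases take each value $(j-\frac12)/q$ once. At filling $p_1/L_1$, the ground state of $W$ has one occupied site per period along each row, so it is the band insulator of an oblique lattice.

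**Theorem 2.** *Let $K$ be any translation-invariant hopping, with a gap of at least $\Delta\in(0,1]$ at the chosen particle number. Along $H(s)=(1-s)W+sK$, $0\le s\le1$, the many-body gap is at least $\Delta/(2q^2)$.*

*Proof.* The operator $Z$ permutes the $q$ plane waves cyclically, and $Z^q=-1$. Equation (4), applied to $sK$ and $v=1-s$, therefore has a nonzero solution exactly when $\det M=-1$. If $\varepsilon(k)$ is the dispersion of $K$, this condition reads
$$\sum_k\left[\frac12+\frac1\pi\arctan\frac{E-s\varepsilon(k)}{1-s}\right]=j-\frac12 .\tag{5}$$
The left side increases from $0$ to $q$ with slope at most $q/[\pi(1-s)]$. This yields all $q$ eigenvalues and spaces them by at least $\pi(1-s)/q$, which proves the claim for $1-s\ge\Delta/(5q)$. For the remaining $s$, use $\|W\|\le2q/\pi$. The gap is then at least $s\Delta-2(1-s)\|W\|\ge\Delta/2$. ∎

By the adiabatic theorem, Eq. (S1), the overlap approaches one in a time polynomial in $q$ and $1/\Delta$. This holds for any bounded hopping in any dimension.

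*Accelerating the doping in any dimension.—* We now remove the dependence on system size and reach the optimal rate. On $\mathbb Z^d$, let $K_i$ be the nearest-neighbor hopping along axis $i$. Let $X^{(i)}_n$ be the fractional part of $\alpha n_i+\theta_i$, with $\alpha=(\sqrt5-1)/2$. The ramp is
$$H(t)=\sum_{i=1}^d\left[K_i-v(t)\cot\pi X^{(i)}\right],\qquad v(t)=T^{\,1-4t/T},\tag{6}$$
for $0\le t\le T$. The potential is switched on and off abruptly at the two ends.

We show that an atom starting on site $n$ ends with $|k_i|\approx\pi X^{(i)}_n$. The ramp is separable, but it escapes the obstruction above because the shape of the Fermi sea is encoded in the choice of occupied sites.

The target band $\varepsilon(k)$ may be any smooth function of $\cos k_1,\dots,\cos k_d$, so next-nearest-neighbor hopping is allowed. We impose two conditions at its Fermi energy $\mu$:

- (i) $\nabla\varepsilon\ne0$ at some point of the Fermi surface.
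- (ii) The fraction of the zone with $|\varepsilon-\mu|<w$ is $O(w\ln(1/w))$ as $w\to0$.

The nearest-neighbor band satisfies both for every $d$ and every $0<f<1$, including the van Hove filling.

Label each site by $\varepsilon_n=\varepsilon(\pi X^{(1)}_n,\dots,\pi X^{(d)}_n)$, and put $\delta=(\ln T)^7/T$. Call a set of sites of density $f$ *admissible* if it contains every site with $\varepsilon_n<\mu-\delta$ and none with $\varepsilon_n>\mu+\delta$.

**Theorem 3 (main result).** *For large $T$, the following hold in the thermodynamic limit.*

*(a) Start with an admissible set doubly occupied and apply the ramp (6). Averaged over the offsets $\theta_i\in[0,1)$,*
$$\Delta E\le C\,\frac{(\ln T)^{16}}{T^2},\tag{7}$$
*where $C$ depends only on $d$, $\varepsilon$ and $f$.*

*(b) Any band insulator of filling $f$ can be brought exactly to such an initial state by nearest-neighbor tunneling pulses in time $O(T/\ln^7T)$.*

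The proof is in Secs. S-2 to S-5. Its central estimate is that the localized eigenbasis changes at a rate of only $O(\ln^2T)$ per unit of $\ln v$, in operator norm. This holds although the spectrum is dense and the localization length grows to a power of $T$. Localization by itself therefore does not slow adiabatic doping.

*Discussion of interactions.—* Could an auxiliary interaction, as used in Ref. [5], do better? A standard light-cone argument [15,16], given in Sec. S-6, shows that it could gain at most the logarithms.

**Theorem 4.** *Start from any Fock state of filling $f$. Evolve for a time $T\ge1$ with nearest-neighbor tunneling amplitudes of modulus at most one, and with arbitrary on-site potentials and Hubbard interactions. All of these may depend on position and time. Under condition (i), $\Delta E\ge c/T^2$, with $c>0$ independent of the protocol.*

*Experimental requirements.—* Theorem 1 uses only the two lattices of Ref. [5]. The ramp (6) needs one programmed potential profile per axis, scaled by a single global amplitude. The rearrangement in Theorem 3(b) needs control of individual bonds.

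The cotangent can be clipped at $\pm T^3$ without changing Eq. (7) (Sec. S-4). The remaining offsets are still large compared with $J$, so the single-band description requires a deep lattice. Optimality refers to time in units of $\hbar/J$ within that description. Equation (7) is asymptotic, and its logarithmic power has not been optimized.

*Conclusion.—* A band insulator can be converted into a Fermi sea of any filling, in any dimension, without interactions or a bath. In the single-band model the optimal excitation energy is $T^{-2}$ up to logarithms, and a fully localized incommensurate lattice attains it. The target here is the noninteracting doped ground state, as in the sequence of Ref. [5]. We make no claim about the cost of subsequently turning on a strong Hubbard repulsion.

## Supplementary Material

We write $a\lesssim b$ for $a\le Cb$, with $C$ independent of $T$, $v$, the offsets and the system size. Except in Sec. S-6, the two spin components evolve independently, and we treat one of them.

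### S-1. The sequential ramp in one dimension

We use the adiabatic theorem of Ref. [17]. For a simple ground state with gap $\Gamma(t)$, the norm of the final excited component is at most
$$\sum_{t=0,T}\frac{\|\dot H\|}{\Gamma^2}+\int_0^T\left(\frac{\|\ddot H\|}{\Gamma^2}+7\frac{\|\dot H\|^2}{\Gamma^3}\right)dt.\tag{S1}$$

Consider $-\partial_x^2+a\cos2x$, $a\ge0$, at quasimomentum $k$, and let $p=1-|k|\in[0,1]$. Its lowest gap obeys
$$\Gamma\gtrsim\min(1,a+p).\tag{S2}$$
Near $a=p=0$, degenerate perturbation theory gives $\Gamma=\sqrt{a^2+16p^2}\,(1+o(1))$. Elsewhere $\Gamma$ is continuous and positive, because the lowest Bloch level is simple for $p>0$ and the first Mathieu gap is open for $a>0$ [18]. Finally, $\Gamma\to\infty$ uniformly in $p$ as $a\to\infty$. Compactness gives (S2).

In the first stage quasimomentum is conserved. The occupied values have $p=1/L,3/L,\dots$, each at most twice, so (S2) gives $\Gamma\gtrsim y+p$. The schedule satisfies $|\dot y|=\eta y^{4/3}$ with $\eta\le3L^{1/3}/T$. By (S1), the error of one orbital is
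$$\lesssim V^2\eta\left[p^{-2/3}+\int_0^1\frac{y^{1/3}\,dy}{(y+p)^2}\right]\lesssim V^2\eta\,p^{-2/3}.$$
The squared errors sum to $O(V^4L^2/T^2)$. The overlap with the sea of plane waves $|k|<1$ is a product over quasimomenta. The many-body distance to that sea, up to a phase, is therefore $O(V^2L/T)$.

In the second stage, each of these plane waves is the lowest state of its quasimomentum in the new lattice. Rescaling (S2) gives $\Gamma\gtrsim1-\nu$ throughout, so each orbital has error $O(V'^2(1-\nu)^{-3}/T)$. The ideal final orbitals are the $L$ lowest states of $V_F$. Adding the two many-body distances and squaring proves Eq. (2). ∎

### S-2. The eigenbasis of the cotangent lattice

Consider one axis. Let $S|n\rangle=|n+1\rangle$, $K=-S-S^{-1}$ and $H=K+vW$. We exclude the countably many offsets for which some $X_n=0$. A prime denotes $v\partial_v$, and $\Lambda_v=\ln(2+1/v)$.

For $x\in(0,1)$ define
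$$\sinh\kappa=\frac{v}{2\sin\pi x},\qquad E(x)=-2\cos\pi x\,\cosh\kappa,\qquad z=e^{i\pi x-\kappa}.\tag{S3}$$
The function $E(x)$ increases strictly from $-\infty$ to $\infty$. Let $\hat E$ be the diagonal operator $E(X)$.

**Lemma 1.** *There is a unitary $Y(v)$, smooth in norm, with $HY=Y\hat E$. The Hermitian operator $B=iY^\dagger Y'$ obeys $\|B\|\lesssim\Lambda_v^2$ and $\|B'\|\lesssim\Lambda_v^4$. For $v\ge1$, $\|Y-1\|\lesssim1/v$.*

*Proof.* We first put the known eigenvectors [12] in a convenient form. Since $z+z^{-1}=-E-iv$,
$$K-E-iv=z^{-1}(1-zS)(1-zS^{-1}).\tag{S4}$$
Expanding the logarithms of the factors gives
$$M=e^{2\pi ix}\exp\Big(i\sum_{r\ne0}a_rS^r\Big),\qquad a_r=\frac{2\sin(\pi|r|x)}{|r|}e^{-\kappa|r|}.$$
Define the Hermitian operator
$$\Phi=\sum_{r\ne0}\frac{a_r\,S^r}{e^{2\pi ir\alpha}-1}.$$
The series converges because $r\alpha$ is at distance at least $1/(3|r|)$ from the integers. From $ZSZ^{-1}=e^{2\pi i\alpha}S$ we get $Z\Phi Z^{-1}-\Phi=\sum_{r\ne0}a_rS^r$. Hence $u=e^{i\Phi}|n\rangle$ solves Eq. (4) when $x=X_n$.

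The corresponding eigenvector is $(M-1)u\propto(K-E-iv)^{-1}u$. By (S4), its normalized form is
$$\psi_n=\exp\Big(\sum_rb_r(X_n)S^r\Big)|n\rangle,\tag{S5}$$
where the real number $b_0$ fixes the norm and, for $r\neq0$,
$$b_r=\beta_r\frac{e^{-\kappa|r|}}{|r|},\qquad\beta_r=\frac{\sin\pi(r\alpha+|r|x)}{\sin\pi r\alpha}.$$
The eigenvalues $E(X_n)$ are distinct, so $Y=\sum_n|\psi_n\rangle\langle n|$ is an isometry.

We next bound its derivatives. Since $\kappa'=\tanh\kappa$,
$$b_r'=-\beta_re^{-\kappa|r|}\tanh\kappa,\qquad b_r''=\beta_re^{-\kappa|r|}\tanh\kappa\,\big(|r|\tanh\kappa-{\rm sech}^2\kappa\big).$$
Use $\tanh\kappa\le\kappa$ and $\kappa\ge\kappa_0={\rm arcsinh}(v/2)$. Then
$$D:=\sum_{r\ne0}\sup_x\big(|b_r'|+|b_r''|\big)\lesssim\sum_{r\ge1}\frac{e^{-\kappa_0r/2}}{r\,|\sin\pi r\alpha|}.$$
The points $r\alpha$ with $0\le r\le R$ are separated by at least $1/(3R)$ modulo one. Thus $\sum_{r=1}^R|\sin\pi r\alpha|^{-1}\lesssim R\ln2R$, and summing over dyadic ranges of $r$ gives $D\lesssim\Lambda_v^2$. For $v\ge1$, using $\tanh\kappa\le1$ instead gives $D\lesssim\sum_{r\ge1}r^2e^{-\kappa_0r}\lesssim1/v$.

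Differentiating $\|\psi_n\|=1$ yields
$$b_0'=-{\rm Re}\sum_{r\ne0}b_r'\langle\psi_n|S^r|\psi_n\rangle .$$
Hence $|b_0'|\le D$, $\|\psi_n'\|\le2D$ and $|b_0''|\le D+4D^2$. All powers of $S$ commute, so (S5) gives, column by column,
$$Y'=\sum_rS^r\,Y\,b_r'(X),\qquad Y''=\sum_rS^r\big[Y'b_r'(X)+Yb_r''(X)\big].\tag{S6}$$
Because $\|Y\|=1$, we obtain $\|Y'\|\le2D$ and $\|Y''\|\lesssim D+D^2$. Higher derivatives are bounded in the same way, so $Y$ is smooth in norm. The bounds on $B$ and $B'$ follow.

Finally, $\psi_n\to|n\rangle$ as $v\to\infty$. Integrating $Y'$ gives $\|Y-1\|\lesssim1/v$. The projection $YY^\dagger$ is norm-continuous and equals $1$ for large $v$, so it equals $1$ for all $v>0$. ∎

### S-3. An adiabatic invariant without a gap

Let $U$ be the propagator of the ramp (6) along one axis. Put $\Lambda=\ln T$, so that $\dot v=-\gamma v$ with $\gamma=4\Lambda/T$, and $\Lambda_v\lesssim\Lambda$ throughout. Define
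$$A=-2\cos\pi X,\qquad A_f=Y(T^{-3})\,A\,Y(T^{-3})^\dagger.$$

**Lemma 2.** $\|U^\dagger A_fU-A\|\lesssim\Lambda^7/T=\delta$.

*Proof.* In the frame $Y$, the evolution $\tilde U$ is generated by $h=\hat E+\gamma B$. As in superadiabatic theory [19], we build the invariant from $h$ rather than from $\hat E$.

Let $d_\pm(E)=|E+iv\pm2|$. Equation (S3) gives $d_\pm=2(\cosh\kappa\mp\cos\pi x)$. Define two functions of $E$ at fixed $v$:
$$G=\frac{d_+-d_-}{2}=-2\cos\pi x,\qquad m=\frac4{d_++d_-}=\frac1{\cosh\kappa}.$$
Then $G(\hat E)=A$. At fixed $x$ the levels move according to
$$E'=E\tanh^2\kappa=F(E),\qquad F(E):=E-G(E)m(E).$$
Since $G(E(x))$ does not depend on $v$,
$$v\partial_vG+F\,\partial_EG=0\quad\text{for all real }E.\tag{S7}$$

We need to know how $G$ and $m$ respond to operator perturbations. For a function $\varphi$, set $[\varphi]=\int|\widehat{\partial_E\varphi}(s)|\,ds/2\pi$. Fourier inversion and $\|e^{ish_1}-e^{ish_2}\|\le|s|\,\|h_1-h_2\|$ give the standard bound
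$$\|\varphi(h_1)-\varphi(h_2)\|\le[\varphi]\,\|h_1-h_2\|.\tag{S8}$$
The same constant bounds directional derivatives of $\varphi(h)$.

Direct calculation gives $|\partial_Ed_\pm|\le1$, $\|\partial_E^2d_\pm\|_1=2$ and $\|\partial_E^3d_\pm\|_1=2/v$. The function $G$ increases from $-2$ to $2$. The function $m\le1$ is the reciprocal of a convex function, so $\|\partial_Em\|_1\le2$. By the chain rule, both $\varphi=G$ and $\varphi=m$ satisfy
$$\|\partial_E\varphi\|_1+\|\partial_E^2\varphi\|_1\lesssim1,\qquad\|\partial_E^3\varphi\|_1\lesssim1+1/v.$$
Therefore $|\widehat{\partial_E\varphi}(s)|\lesssim\min\{1,|s|^{-1},(1+1/v)s^{-2}\}$, and $[G],[m]\lesssim\Lambda$.

Now write $h'=F(h)+R$, where
$$R=\gamma B'-\gamma B+G(h)m(h)-G(\hat E)m(\hat E).$$
Lemma 1 and (S8) give $\|R\|\lesssim\gamma\Lambda^4$.

The total derivative of $G(h)$ has three parts: the explicit term $(v\partial_vG)(h)$, the derivative in the direction $F(h)$, and the derivative in the direction $R$. The second equals $(F\partial_EG)(h)$, and it cancels the first by (S7). The unboundedness of $W$ is harmless here. Indeed $h/v$ is the fixed operator $W$ plus a bounded smooth term, so the chain rule can be applied to $G(v\,\cdot)$ evaluated at $h/v$. We conclude that
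$$\|(G(h))'\|\le[G]\,\|R\|\lesssim\gamma\Lambda^5.$$

The operator $G(h)$ commutes with the generator $h$, and $\ln v$ ranges over an interval of length $4\Lambda$. Thus $\tilde U^\dagger G(h)\tilde U$ changes by $O(\gamma\Lambda^6)=O(\delta)$ during the ramp. At both ends, $\|G(h)-A\|\lesssim\gamma\Lambda^3$ by (S8). The lemma follows from $U=Y(T^{-3})\,\tilde U\,Y(T)^\dagger$ and $\|Y(T)-1\|\lesssim1/T$. ∎

### S-4. The excitation energy

We first show that $A_f$ is close to $K$ on average. The vector $e^{i\Phi}|n\rangle$ has constant modulus in momentum space. With $\zeta=E+iv$, the momentum density of $\psi_n$ is therefore proportional to $|2\cos k+\zeta|^{-2}$. By (S4), the zone average of $(-2\cos k-\zeta)^{-1}$ is $z/(1-z^2)$. Taking the imaginary part gives
$$\|(K-\zeta)\psi_n\|^2=\frac{v}{{\rm Im}[z/(1-z^2)]}=4\tanh\kappa\,(\sin^2\pi x+\sinh^2\kappa).$$
With $A_n=-2\cos\pi X_n$, we also have $|\zeta-A_n|\le2(e^\kappa-1)$ and $\|K-A_n\|\le4$. Hence
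$$\|(K-A_n)\psi_n\|^2\lesssim\min(1,\kappa)\le\min\Big(1,\frac{v}{2\sin\pi x}\Big).\tag{S9}$$

For $U$, $Y$, $K$ and $A_f$, a lattice translation is equivalent to a shift of $\theta$. On such operators $\tau(O)=\int_0^1\langle n|O|n\rangle\,d\theta$ is independent of $n$ and is a trace. Put $r_n=\|(K-A_f)U|n\rangle\|$. Cyclicity of $\tau$ lets us replace $U$ by $Y(T^{-3})$, and (S9) gives
$$\int_0^1r_n^2\,d\theta=\int_0^1\|(K-A_n)\psi_n\|^2\,d\theta\lesssim T^{-3}\Lambda.\tag{S10}$$
By Lemma 2, $\|(K-A_n)U|n\rangle\|\lesssim\delta+r_n$.

In $d$ dimensions, the evolved orbital $\varphi_n$ is a product of one-dimensional ones. Write $\langle\cdot\rangle_n$ for the average over its momentum distribution. Since $\varepsilon$ is a Lipschitz function of the cosines,
$$\langle(\varepsilon-\varepsilon_n)^2\rangle_n\lesssim\delta^2+\sum_ir_{n_i}^2.\tag{S11}$$

Let $\Omega$ be the occupied set. At fixed $T$ the orbitals $\varphi_n$ are uniformly localized, as the Dyson series in the hopping shows. The energy per site is therefore the site average of $1_\Omega(n)\langle\varepsilon\rangle_n$.

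By the trace property, the offset average of $\langle(\mu-\varepsilon)_+\rangle_n$ equals the zone average of $(\mu-\varepsilon)_+$. Since $\Omega$ has density $f$, it follows that $\Delta E$ is the average over sites and offsets of
$$Q_n=\begin{cases}\langle(\varepsilon-\mu)_+\rangle_n,&n\in\Omega,\\ \langle(\mu-\varepsilon)_+\rangle_n,&n\notin\Omega.\end{cases}$$

Put $w=|\varepsilon_n-\mu|$ and $y=|\varepsilon-\varepsilon_n|$. If $w>\delta$, admissibility bounds the integrand of $Q_n$ by $(y-w)_+\le y^2/(4w)$. If $w\le\delta$, the integrand is at most $\delta+y$. In both cases,
$$Q_n\le3\,\frac{\delta^2+\langle(\varepsilon-\varepsilon_n)^2\rangle_n}{\delta+|\varepsilon_n-\mu|}.$$
Under the offset average, $\varepsilon_n$ is distributed as $\varepsilon(k)$ over the zone. Equations (S10) and (S11) give
$$\Delta E\lesssim\delta^2\int\frac{d^dk}{\delta+|\varepsilon(k)-\mu|}+\frac{T^{-3}\Lambda}{\delta}.$$
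By condition (ii), each dyadic energy shell contributes $O(\Lambda)$ to the integral, and there are $O(\Lambda)$ shells. Thus $\Delta E\lesssim\delta^2\Lambda^2=\Lambda^{16}/T^2$, which proves Theorem 3(a). ∎

Clipping the cotangent at $\pm T^3$ alters a fraction $O(T^{-3})$ of the sites. In the interaction picture with respect to the potential, it changes only the phases of the hopping on adjacent bonds. This perturbation has trace norm $O(T^{-3})$ per site. By Duhamel's formula, it changes $\Delta E$ by $O(T^{-2})$.

### S-5. Rearranging the band insulator

Tile the lattice by cubes whose side $\ell$ is a Fibonacci number. Then $|\alpha-p/\ell|<\ell^{-2}$ for an integer $p$ coprime to $\ell$. Any $\ell$ consecutive phases thus lie within $1/\ell$ of an equally spaced grid on the circle, and the $j$th smallest is $j/\ell+O(1/\ell)$.

Let $\mathcal N(E)$ be the fraction of the zone with $\varepsilon<E$. It follows that, in each cube, the fraction of sites with $\varepsilon_n<E$ lies between $\mathcal N(E-C/\ell)$ and $\mathcal N(E+C/\ell)$. Condition (i) gives $|\mathcal N(\mu\pm w)-f|\ge cw$ for small $w$.

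Choose $\ell$ between $C'/\delta$ and $2C'/\delta$, with $C'$ a large constant. The occupied fraction of each cube, $f+O(1/\ell)$, then lies between the fractions of sites below $\mu-\delta$ and below $\mu+\delta$. Moving the atoms of each cube to its sites of lowest $\varepsilon_n$ therefore gives an admissible set.

Any permutation of a $d$-dimensional grid of side $\ell$ can be performed in at most $(2d-1)\ell$ rounds of disjoint nearest-neighbor swaps [20]. Tunneling on an isolated bond for a time $\pi/2$ swaps its two sites, up to a phase. All cubes are treated in parallel, so the total time is $O(1/\delta)=O(T/\ln^7T)$. This proves Theorem 3(b). ∎

### S-6. The light-cone bound

Remove the on-site terms by passing to the interaction picture. What remains is an even nearest-neighbor interaction of bounded norm. By the fermionic Lieb-Robinson bound [16], $c_{n\sigma}(T)$ is within $Ce^{CT-r}$ of an odd operator supported within distance $r$ of $n$, where $C$ depends only on $d$.

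A product of two odd operators with disjoint supports has zero expectation in a Fock state. Hence the final state obeys
$$|\langle c^\dagger_{m\sigma}c_{n\sigma}\rangle|\lesssim e^{CT-|m-n|/2}.$$

Average this correlation over spin and over translations, passing to a subsequence of cubes if necessary. Its Fourier transform is the momentum distribution $\rho(k)\in[0,1]$, which has mean $f$. For a large constant $C'$, the Fourier modes beyond $C'T$ contribute at most $1$ to $|\rho|$ and to $|\nabla\rho|$. Bernstein's inequality for the remaining trigonometric polynomial gives $|\nabla\rho|\lesssim T$.

Because the filling is conserved,
$$\Delta E=2\int\frac{d^dk}{(2\pi)^d}\,|\varepsilon-\mu|\;\big|\rho-1_{\varepsilon<\mu}\big|.$$
By (i), a fixed patch of the Fermi surface is transverse to some coordinate axis. Through each point of the patch, draw a segment along that axis of half-length $c'/T$. For small $c'$, $\rho$ varies by less than $1/4$ on the segment.

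On at least one half of each segment, therefore, $|\rho-1_{\varepsilon<\mu}|\ge1/4$. Since $|\varepsilon-\mu|$ grows linearly away from the surface, that half contributes $\gtrsim T^{-2}$. Integrating over the patch proves Theorem 4. ∎
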